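\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\X}{\mathbb X}
\newcommand{\Y}{\mathbb Y}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\B}{\mathcal B}
\newcommand{\be}{\mathbf e}
\newcommand{\n}{\mathbf n}
\newcommand{\m}{\mathbf m}
\newcommand{\G}{\mathbf G}
\newcommand{\C}{\mathbf C}
\newcommand{\K}{\mathbf K}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\re}{Re}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
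\newtheorem{question}{Question}

\title[Existence of quasi-greedy bases with gaps]{Existence of quasi-greedy bases for sequences with gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A basis is $\n$-quasi-greedy if the greedy sums of every vector converge along the sequence of orders $\n$. T. Oikhberg asked whether $C[0,1]$ has such a basis, and whether $L_1[0,1]$ has a uniformly bounded one. We show that both answers are negative, for every $\n$ and for general Markushevich bases. Moreover, for every Schauder basis of $C[0,1]$ and every uniformly bounded basis of $L_1[0,1]$, there is a function whose greedy sums tend to infinity in norm. In the opposite direction, gaps do enlarge the class of spaces in which the algorithm can be made to converge. For each $\n$ we construct a superreflexive space that has an $\m$-quasi-greedy basis if and only if the terms of $\m$ lie within a bounded factor of terms of $\n$. It follows that the existence of an $\n$-quasi-greedy basis implies that of a quasi-greedy one exactly when $\n$ has bounded quotient gaps.
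\end{abstract}
\maketitle

\section{Introduction and background}\label{sec:intro}

Throughout, $\X$ denotes an infinite-dimensional separable Banach space over $\F\in\{\R,\mathbb C\}$, and $B_\X$ is its closed unit ball. As in \cite{BB3}, we call $\B=(\be_i)_{i\in\N}$ a \emph{basis} of $\X$ if its linear span is dense and it has biorthogonal functionals $\B^*=(\be_i^*)_{i\in\N}$ with
$$
\alpha:=\sup_{i\in\N}\max\{\|\be_i\|,\|\be_i^*\|\}<\infty .
$$
The coefficients $\be_i^*(x)$ of each $x\in\X$ then tend to zero. For a finite set $A\subset\N$, put $P_A(x)=\sum_{i\in A}\be_i^*(x)\be_i$. The basis is a \emph{Markushevich basis} if $\B^*$ separates points, and a \emph{Schauder basis} if $\K_b:=\sup_m\|P_{\{1,\dots,m\}}\|$ is finite.

Given $0<t\le1$, a finite set $A$ is \emph{$t$-greedy} for $x$ if $|\be_i^*(x)|\ge t|\be_j^*(x)|$ whenever $i\in A$ and $j\notin A$. When $t=1$ we say that $A$ is \emph{greedy}, and $\G_m(x)=P_A(x)$ is a \emph{greedy sum} of order $m=|A|$. These sums make up the Thresholding Greedy Algorithm of S. V. Konyagin and V. N. Temlyakov \cite{KT}. T. Oikhberg \cite{O} proposed to observe them only along a strictly increasing sequence $\n=(n_k)_{k\in\N}$ of positive integers.

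\begin{definition}
The basis $\B$ is \emph{$\n$-$t$-quasi-greedy} if there is $\C>0$ such that
\begin{equation}\label{eq:qg}
\|P_A(x)\|\le\C\|x\|
\end{equation}
for every $x\in\X$ and every $t$-greedy set $A$ for $x$ with $|A|\in\n$. We omit $t$ when $t=1$, and then $\C_q$ is the least such constant. We omit $\n$ when $\n=\N$.
\end{definition}

Being $\n$-quasi-greedy amounts to $\G_{n_k}(x)\to x$ for every $x$ and every choice of greedy sums. This is due to P. Wojtaszczyk \cite{Wo} for $\n=\N$ and to Oikhberg \cite[Theorem 2.1]{O} in general.

For an individual basis, the effect of the gaps is well understood. Say that $\n$ has \emph{bounded quotient gaps} if $\sup_kn_{k+1}/n_k<\infty$. M. Berasategui and P. M. Bern\'a proved that in this case every $\n$-quasi-greedy basis is quasi-greedy, first for Schauder bases \cite[Theorem 5.2]{BB} and then in general \cite[Theorem 2.11]{BB3}. For all other sequences the implication fails \cite[Proposition 3.1]{O}.

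One of the main motivations for allowing gaps, however, concerns spaces rather than bases. S. J. Dilworth, N. J. Kalton and D. Kutzarova \cite[Section 8]{DKK} showed that $c_0$ is the only $\mathcal L_\infty$-space with a quasi-greedy Schauder basis, so $C[0,1]$ has none. Dilworth, M. Soto-Bajo and Temlyakov \cite{DST} showed that $L_1[0,1]$ has no uniformly bounded quasi-greedy basis. Oikhberg asked whether gaps remove these two obstructions (\cite[Questions 2 and 3]{O}; see also \cite[Section 1]{BB3}). To our knowledge, the earlier negative results for arbitrary gaps deal with particular systems: the Haar basis of $L_1$ and the trigonometric system \cite{O}, and the summing basis \cite[Example 4.1]{BB}. We also know of no earlier example of a space with an $\n$-quasi-greedy basis but no quasi-greedy one.

In this paper we settle these existence problems. We prove the following.
\begin{enumerate}[\rm i)]
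\item Whatever the sequence $\n$, the space $C[0,1]$ has no $\n$-quasi-greedy basis. The same holds for the disc algebra and for every $\mathcal L_\infty$-space not isomorphic to $c_0$ (Theorem~\ref{thm:GT}). For each Schauder basis of $C[0,1]$ there is even a function $f$ with $\|\G_m(f)\|\to\infty$ (Proposition~\ref{prop:CK}).
\item No $\n$-quasi-greedy basis of $L_1[0,1]$ has a uniformly integrable subsequence (Theorem~\ref{thm:L1}). For each basis of $L_1[0,1]$ that is bounded in $L_p$ for some $p>1$, there is $f$ with $\|\G_m(f)\|\to\infty$ (Theorem~\ref{thm:L1strong}).
\item For each $\n$ there is a superreflexive space with a Schauder basis which has an $\m$-quasi-greedy basis if and only if
$$\sup_{m\in\m}\min_{n\in\n}|\log(m/n)|<\infty$$
(Theorem~\ref{thm:twisted} and Corollary~\ref{cor:prescribed}). Hence the characterization of \cite{BB3} holds for spaces as well as for bases (Corollary~\ref{cor:spaces}).
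\end{enumerate}

The difficulty created by large gaps is that \eqref{eq:qg} says nothing about a set of coefficients unless we know how many larger ones there are. Duality arguments produce vectors with prescribed coefficients on a given set, but they give no control over the remaining coefficients. We get around this with the Borsuk--Ulam theorem, which yields a vector whose largest coefficients all have the same modulus.

Section~\ref{sec:duality} contains the resulting duality inequality. We apply it to spaces of continuous functions in Section~\ref{sec:CK} and to $L_1$ in Section~\ref{sec:L1}. The spaces in iii) are built in Section~\ref{sec:examples}, and Section~\ref{sec:questions} lists what we leave open.

We will write $\|x\|_\B:=\max_i|\be_i^*(x)|$, so that $\|x\|_\B\le\alpha\|x\|$. The notation $A>N$ means $\min A>N$, and $\one_A$ is the indicator function of $A$. A \emph{sign} is a scalar of modulus one. Multiplying the basis vectors by signs does not change the greedy sums. Standard facts on Banach spaces, type, cotype and summing operators can be found in \cite{AK,DJT}.

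\begin{remark}\label{rem:total}\rm
Every $\n$-quasi-greedy basis is a Markushevich basis. Indeed, suppose that $\|x\|_\B=0$ and take $y\in\spn\B$. Then $y$ is a greedy sum of $y-x$ of every large order, so $\|y\|\le\C_q\|y-x\|$. Letting $y\to x$ gives $x=0$.
\end{remark}

\section{$\n$-quasi-greedy bases and duality}\label{sec:duality}

In this section we compare two asymptotic parameters, one attached to $\B$ and the other to $\B^*$. For a finite set $A\subset\N$, let
\begin{equation}\label{eq:u}
u(A):=\max_{|a_i|\le1}\Big\|\sum_{i\in A}a_i\be_i\Big\|=\max_{\|x^*\|\le1}\sum_{i\in A}|x^*(\be_i)|.
\end{equation}
The function $u$ is monotone and subadditive. It is bounded if and only if $\B$ is equivalent to the unit vector basis of $c_0$.

\begin{definition}
For $m\in\N$, set
\begin{align}
\lambda(m)&:=\sup_{N\in\N}\ \inf\{u(A): |A|=m,\ A>N\},\label{eq:lambda}\\
\beta(m)&:=\inf_{N\in\N}\ \sup_V\ \min\Big\{\|x^*\|: x^*\in V,\ \sum_i|x^*(\be_i)|=1\Big\},\label{eq:beta}
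\end{align}
where $V$ runs over the $m$-dimensional subspaces of $\spn(\be_i^*:i>N)$.
\end{definition}

The sequence $\lambda$ is positive, finite and non-decreasing. By taking unions of successive sets we see that
\begin{equation}\label{eq:subadd}
\lambda(km)\le k\lambda(m)\qquad\forall k,m\in\N.
\end{equation}

We need two lemmas. For linear maps, the first is a classical observation of V. D. Milman \cite{M}. The Borsuk--Ulam theorem was used to refine that observation in \cite{CFPTT}.

\begin{lemma}\label{lem:BU}
Let $S$ be the unit sphere of an $m$-dimensional normed space over $\F$, and let $\Phi:S\to\F^d\setminus\{0\}$ be continuous and odd. Then for some $s\in S$, the vector $\Phi(s)$ has at least $m$ coordinates of maximal modulus.
\end{lemma}
\begin{proof}
We may assume that $m\ge2$ and, adding zero coordinates, that $d\ge m$. Let $\tau(s)$ be the $m$th largest of the numbers $|\Phi(s)_i|$, and put
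$$
H(s)_i:=\Phi(s)_i\,\max\{|\Phi(s)_i|-\tau(s),0\}.
$$
The map $H$ is continuous and odd, and $H(s)$ has at most $m-1$ nonzero coordinates. If the conclusion fails, then $H(s)\ne0$ for all $s$. Since Vandermonde matrices are invertible,
$$
s\longmapsto\Big(\sum_{i=1}^di^rH(s)_i\Big)_{r=0}^{m-2}
$$
is then a continuous odd map from $S$ to $\F^{m-1}\setminus\{0\}$. This contradicts the Borsuk--Ulam theorem.
\end{proof}

\begin{lemma}\label{lem:flat}
Let $\B$ be $\n$-quasi-greedy and $n\in\n$. If $|A|=2n$ and $|\be_i^*(x)|=\|x\|_\B$ for all $i\in A$, then $\|x\|_\B\,u(A)\le8\C_q\|x\|$.
\end{lemma}
\begin{proof}
Fix $x^*\in B_{\X^*}$, and let $w_1\ge\dots\ge w_{2n}$ be the numbers $\re(\be_i^*(x)x^*(\be_i))$, $i\in A$. Every subset of $A$ is greedy for $x$, so any sum of $n$ of these numbers has modulus at most $\C_q\|x\|$. Replacing $x^*$ by $-x^*$ if necessary, assume that $w_n\ge0$. Then $|w_{n+j}|\le2w_j-w_{n+j}$ for $1\le j\le n$, whence
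$$
\sum_{j=1}^{2n}|w_j|\le3\sum_{j=1}^nw_j-\sum_{j=1}^nw_{n+j}\le4\C_q\|x\|.
$$
The imaginary parts obey the same bound, and \eqref{eq:u} finishes the proof.
\end{proof}

\begin{theorem}\label{thm:duality}
If $\B$ is $\n$-quasi-greedy, then $\lambda(2n)\beta(2n)\le24\,\C_q$ for all $n\in\n$.
\end{theorem}
\begin{proof}
Fix $0<b<\beta(2n)$ and $N\in\N$, and put $P=P_{\{1,\dots,N\}}$. The set $P(B_\X)$ is a bounded convex neighbourhood of the origin in a finite-dimensional space. By density, there are finitely many vectors in $B_\X\cap\spn\B$ such that the convex hull of their images contains $\frac12P(B_\X)$. Thus there is $N'\ge N$ such that
\begin{equation}\label{eq:lift}
\forall x\in B_\X\ \ \exists y\in\spn(\be_i:i\le N'):\quad\|y\|\le2,\quad P(y)=P(x).
\end{equation}
Choose a $2n$-dimensional subspace $V$ of $\spn(\be_i^*:i>N')$ such that $\|x^*\|>b$ on the sphere
$$
S:=\Big\{x^*\in V:\sum_i|x^*(\be_i)|=1\Big\}.
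$$
Given $x^*\in S$, pick $x\in B_\X\cap\spn\B$ with $\re x^*(x)>b$, and take $y$ as in \eqref{eq:lift}. Since $x^*(y)=0$, the vector $z=(x-y)/3$ satisfies $\re x^*(z)>b/3$. It belongs to the convex set $U:=B_\X\cap\spn(\be_i:i>N)$.

The same $z$ works in a neighbourhood of $x^*$. So a finite partition of unity gives a continuous map $g:S\to U$, whose range involves only finitely many basis vectors, with $\re x^*(g(x^*))>b/3$ on $S$. The map
$$\Phi(x^*):=\tfrac12\big(g(x^*)-g(-x^*)\big)$$
has the same properties, and it is odd. By the definition of $S$,
$$
\|\Phi(x^*)\|_\B\ge|x^*(\Phi(x^*))|>b/3\qquad\forall x^*\in S.
$$
By Lemma~\ref{lem:BU}, some $\Phi(x^*)$ has coefficients of maximal modulus on a set $A$ with $|A|=2n$. Necessarily $A>N$, and Lemma~\ref{lem:flat} gives $u(A)\le24\C_q/b$. As $N$ and $b$ are arbitrary, we are done.
\end{proof}

We close the section with a variant of \cite[Proposition 6.1]{BB}, proved by the same argument.

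\begin{lemma}\label{lem:pad}
If $\B$ is $\n$-quasi-greedy and $\lambda$ is bounded, then $\B$ is quasi-greedy.
\end{lemma}
\begin{proof}
Let $M>\sup_m\lambda(m)$, let $A\ne\emptyset$ be greedy for $x$, and put $\tau=\min_{i\in A}|\be_i^*(x)|$. Choose $D$ disjoint from $A$ with $|A\cup D|\in\n$ and $u(D)\le M$. The set $A\cup D$ is greedy for $z=x+\sum_{i\in D}(\tau-\be_i^*(x))\be_i$, and $\|z\|\le\|x\|+2\tau M$. Hence
$$
\|P_A(x)\|\le\C_q\|z\|+\tau M\le\big(\C_q+(2\C_q+1)\alpha M\big)\|x\|.\qedhere
$$
\end{proof}

\section{$\n$-quasi-greedy bases in spaces of continuous functions}\label{sec:CK}

A Banach space $\Y$ is a \emph{GT space} if there is a constant $\K$ such that $\pi_1(T)\le\K\|T\|$ for every operator $T:\Y\to\ell_2$, where $\pi_1$ is the absolutely summing norm. The dual of an $\mathcal L_\infty$-space is a GT space of cotype $2$ (see \cite{LP,DJT}). So is the dual of the disc algebra, by a theorem of J. Bourgain \cite{Bo}.

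Suppose that $\X^*$ is a GT space. For a finite set $A$, define $T_A:\X^*\to\ell_2(A)$ by $T_A(x^*)=(x^*(\be_i))_{i\in A}$. By \eqref{eq:u} we have $\|T_A\|^2\le\alpha u(A)$, and so
\begin{equation}\label{eq:pi1}
\pi_2(T_A)\le\pi_1(T_A)\le\K\sqrt{\alpha u(A)}.
\end{equation}

\begin{lemma}\label{lem:GT}
If $\X^*$ is a GT space of cotype $2$, then for every basis of $\X$ there is $c>0$ such that $\beta(m)\ge c\,\lambda(m)^{-1/2}$ for all $m\in\N$.
\end{lemma}
\begin{proof}
We use the Figiel--Lindenstrauss--Milman theorem for spaces of cotype $2$ (\cite{FLM}; see also \cite[Chapter 19]{DJT}). It provides $k\in\N$ such that, for every $m$, each $km$-dimensional subspace of $\X^*$ contains a subspace $2$-isomorphic to $\ell_2^{2m}$.

Fix $m$ and $N$. By \eqref{eq:subadd}, there is $A>N$ with $|A|=km$ and $u(A)\le2k\lambda(m)$. Take $J:\ell_2^{2m}\to\spn(\be_i^*:i\in A)$ linear with $\|h\|_2/2\le\|Jh\|\le\|h\|_2$. The Hilbert--Schmidt norm of $T_AJ$ equals $\pi_2(T_AJ)$, which is at most $\K\sqrt{\alpha u(A)}$. Considering the $m$ smallest singular values, we find an $m$-dimensional subspace $H\subset\ell_2^{2m}$ on which $T_AJ$ has norm at most $\K\sqrt{\alpha u(A)/m}$. For $x^*=Jh$ with $h\in H$,
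$$
\sum_i|x^*(\be_i)|\le\sqrt{km}\,\|T_AJh\|_2\le2\K\sqrt{k\alpha u(A)}\,\|x^*\|\le2\K k\sqrt{2\alpha\lambda(m)}\,\|x^*\|.
$$
It remains to take $V=J(H)$ in \eqref{eq:beta}.
\end{proof}

We can now answer the first of Oikhberg's two questions.

\begin{theorem}\label{thm:GT}
Suppose that $\X^*$ is a GT space of cotype $2$, and let $\n$ be any sequence. Then every $\n$-quasi-greedy basis of $\X$ is equivalent to the unit vector basis of $c_0$. In particular, neither $C[0,1]$ nor the disc algebra has an $\n$-quasi-greedy basis.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:duality} and Lemma~\ref{lem:GT}, $c\sqrt{\lambda(2n)}\le24\C_q$ for all $n\in\n$. Since $\lambda$ is non-decreasing, it is bounded, and the basis is quasi-greedy by Lemma~\ref{lem:pad}.

For Schauder bases the conclusion now follows from \cite[Section 8]{DKK}. We give a short argument in the same spirit that covers all bases. Quasi-greedy bases are $\frac12$-quasi-greedy (\cite[Lemmas 2.1 and 6.3]{DKO}, \cite[Lemma 6.10]{BB3}), say with constant $\C$. Fix a finite set $A$ and put $M=u(A)$ and $R=\lceil\log_2(2+M)\rceil$. Given $B\subset A$ and $x\in B_\X$, let
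$$
D_r=\{i\in\N:|\be_i^*(x)|>\alpha2^{-r}\},\qquad B_r=B\cap(D_{r+1}\setminus D_r).
$$
Both $D_r$ and $D_r\cup B_r$ are $\frac12$-greedy for $x$, so $\|P_{B_r}(x)\|\le2\C$. Also $D_0=\emptyset$ and $\|P_{B\setminus D_R}(x)\|\le\alpha2^{-R}M\le\alpha$. Therefore $\|P_B\|\le2\C R+\alpha$.

Choose $x^*\in B_{\X^*}$ with $\sum_{i\in A}|x^*(\be_i)|=M$. The sum of the functionals $x^*(\be_i)\be_i^*$ over $i\in B$ is $P_B^*(x^*)$. Thus \eqref{eq:pi1} gives
$$
M=\sum_{i\in A}\|T_A(x^*(\be_i)\be_i^*)\|_2\le4\pi_1(T_A)\max_{B\subset A}\|P_B\|\le4\K\sqrt{\alpha M}\,(2\C R+\alpha).
$$
This bounds $M$ independently of $A$, so $u$ is bounded.
\end{proof}

For Schauder bases, it does not help to let the sequence $\n$ depend on the function. The proof truncates a random sum, an idea familiar from the work of K. de Leeuw, J.-P. Kahane and Y. Katznelson \cite{dLKK}.

\begin{proposition}\label{prop:CK}
Let $K$ be a compact metric space, and let $\B$ be a Schauder basis of $C(K)$ that is not equivalent to the unit vector basis of $c_0$. Then there is $f\in C(K)$ such that $\|\G_m(f)\|\to\infty$ for every choice of greedy sums.
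\end{proposition}
\begin{proof}
Since $u$ is unbounded, there are successive intervals $A_k\subset\N$ such that $M_k:=u(A_k)$ lies in $[2^{5k/4},2^{5k/4}+\alpha]$. Note that $M_k=\max_{s\in K}\sum_{i\in A_k}|\be_i(s)|$. Let $s_k$ be a point where the maximum is attained. We may assume that $w_i:=\be_i(s_k)\ge0$ for $i\in A_k$.

Let $(\xi_i)$ be independent random variables equal to $4$ with probability $1/5$ and to $-1$ with probability $4/5$. Put
$$
h_k=\sum_{i\in A_k}\xi_i\be_i,\qquad g_k=h_k\min\{1,M_k^{2/3}/|h_k|\},\qquad b_i=\be_i^*(g_k)\quad(i\in A_k).
$$
The $\xi_i$ are bounded and centred, and $\sum_{i\in A_k}|\be_i(s)|^2\le\alpha M_k$. Hence $\E|h_k(s)|^6\lesssim M_k^3$, and
$$
\E|h_k(s)-g_k(s)|\le M_k^{-10/3}\,\E|h_k(s)|^6\lesssim M_k^{-1/3}
$$
uniformly in $s$ and $k$. As $\be_i^*$ is a measure of norm at most $\alpha$, we get $\E|b_i-\xi_i|\lesssim M_k^{-1/3}$. Taking expectations, we see that for all $k$ beyond some $k_0$ the values $(\xi_i)_{i\in A_k}$ can be fixed so that
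$$
4\sum_{i\in A_k,\ \xi_i=4}w_i-4\sum_{i\in A_k}w_i|b_i-\xi_i|\ge\frac{M_k}2 .
$$
Suppose that
\begin{equation}\label{eq:D}
\{i\in A_k:|b_i|>3\}\subset D\subset\{i\in A_k:|b_i|\ge3/2\}.
\end{equation}
Checking the four possible cases gives $|b_i\one_D(i)-4\cdot\one_{\{\xi_i=4\}}|\le4|b_i-\xi_i|$ for $i\in A_k$. Evaluating at $s_k$, we obtain $\|P_D(g_k)\|\ge M_k/2$.

Since $\|P_{A_k}(g_k)\|\le2\K_bM_k^{2/3}\lesssim2^{5k/6}$, the series $f=\sum_{k>k_0}2^{-k}P_{A_k}(g_k)$ converges. It has infinitely many nonzero coefficients. Let $\Lambda$ be a greedy set for $f$ of large cardinality, and choose $k$ with
$$\tfrac32\,2^{-k}\le\min_{i\in\Lambda}|\be_i^*(f)|\le3\cdot2^{-k}.$$
Then $k\to\infty$ as $|\Lambda|\to\infty$, and $D=\Lambda\cap A_k$ satisfies \eqref{eq:D}. Thus
$$
2\K_b\|P_\Lambda(f)\|\ge\|P_D(f)\|\ge2^{-k-1}M_k\ge2^{k/4-1}.\qedhere
$$
\end{proof}

\section{Uniformly bounded bases of $L_1$}\label{sec:L1}

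In this section $\X=L_1=L_1[0,1]$. We use the cotype $2$ inequality in the form
\begin{equation}\label{eq:cotype}
\max_{\varepsilon_r=\pm1}\Big\|\sum_r\varepsilon_rv_r\Big\|\ge\frac12\Big(\sum_r\|v_r\|^2\Big)^{1/2}.
\end{equation}

\begin{lemma}\label{lem:DP}
If a basis $\B$ of $L_1$ has a uniformly integrable subsequence, then $\B^*$ has a subsequence equivalent to the unit vector basis of $\ell_1$.
\end{lemma}
\begin{proof}
Some subsequence $(\be_{i_j})$ converges weakly to a function $g$, and $\be_i^*(g)=0$ for all $i$. Hence $\be_{i_j}^*(\be_{i_j}-g)=1$ for all $j$. Since $L_1$ has the Dunford--Pettis property, $(\be_{i_j}^*)$ has no weakly Cauchy subsequence. Now apply Rosenthal's $\ell_1$ theorem.
\end{proof}

This leads to the answer to the second question.

\begin{theorem}\label{thm:L1}
For every sequence $\n$, no $\n$-quasi-greedy basis of $L_1$ has a uniformly integrable subsequence. In particular, none is uniformly bounded.
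\end{theorem}
\begin{proof}
Otherwise $\inf_m\beta(m)>0$ by Lemma~\ref{lem:DP}, whereas $\lambda(m)\ge\sqrt m/(2\alpha)$ by \eqref{eq:cotype}. This contradicts Theorem~\ref{thm:duality}.
\end{proof}

Our next aim is a single function whose greedy sums diverge along every sequence. We will perturb all the coefficients of a suitable function at random, so that each greedy set contains a random half of some large set. The required small ball estimate is proved by the Cauchy--Schwarz argument behind the box theorem of P. Erd\H os \cite{E}.

\begin{lemma}\label{lem:ball}
Let $\B$ be a basis of $L_1$, $g\in L_1$, $L>0$, and let $d>16\alpha^2L^2$ be an integer. Let $W\subset\N$ be finite and $|c_i|\ge1$ for $i\in W$. If $D$ is a uniformly distributed random subset of $W$, then
$$
q:=\PP\Big(\Big\|g+\sum_{i\in D}c_i\be_i\Big\|\le L\Big)\le\big(d\,2^{-\lfloor|W|/d\rfloor}\big)^{2^{-d}}.
$$
\end{lemma}
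\begin{proof}
Split $W$ into sets $W_1,\dots,W_d$ with at least $\lfloor|W|/d\rfloor$ elements each. Let $D_r^0,D_r^1\subset W_r$, $1\le r\le d$, be independent and uniformly distributed. Consider the event that all the $2^d$ sets $D=\bigcup_rD_r^{\sigma_r}$, $\sigma\in\{0,1\}^d$, satisfy $\|g+\sum_{i\in D}c_i\be_i\|\le L$. Applying the Cauchy--Schwarz inequality once for each $r$ shows that it has probability at least $q^{2^d}$.

Put $v_r=\sum_{i\in D_r^1}c_i\be_i-\sum_{i\in D_r^0}c_i\be_i$. On the event above, subtracting the sums that correspond to opposite choices of $\sigma$ gives $\|\sum_r\pm v_r\|\le2L$ for all choices of $\pm$. If $D_r^0\ne D_r^1$, then $\|v_r\|\ge1/\alpha$. So \eqref{eq:cotype} and the choice of $d$ force $D_r^0=D_r^1$ for some $r$. This has probability at most $d\,2^{-\lfloor|W|/d\rfloor}$.
\end{proof}

\begin{theorem}\label{thm:L1strong}
Let $\B$ be a basis of $L_1$ that is bounded in $L_p$ for some $p>1$. Then there is $f\in L_1$, with a unique greedy sum of each order, such that $\|\G_m(f)\|\to\infty$.
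\end{theorem}
\begin{proof}
We may assume that $p\le2$. Put $\gamma=(p-1)/2$. For $l\ge64$ let $t_l=(\log_2l)^{-1/4}$, and note that $0<t_l-t_{l+1}\le1/l$.

\smallskip
\noindent\textbf{Step 1: an auxiliary function.}
By Lemma~\ref{lem:DP}, there is an infinite set $\Lambda$ such that the adjoint of the coefficient map $L_1\to c_0(\Lambda)$ is an isomorphic embedding. That map is therefore onto. Choose disjoint sets $S_l\subset\Lambda$, $l\ge64$, with $|S_l|=\lceil l^\gamma\rceil$. Then choose $f_0\in L_1$ whose coefficients $a_i=\be_i^*(f_0)$ satisfy $a_i=t_l$ for $i\in S_l$. We may assume that $a_i\ge0$ for all $i$. Let $I=\{i:a_i>0\}$.

\smallskip
\noindent\textbf{Step 2: the sizes of the perturbations.}
We assign a \emph{stage} $k(i)\ge6$ to each $i\in I$. For $i\in S_l$, put $k(i)=\lceil\log_2l\rceil$. The other indices are treated recursively, for $k=6,7,\dots$, as follows. For each half-open dyadic interval $J$ of length $2^{-k}$, consider the indices $i$ that have no stage yet and satisfy $a_i\in J$ and $a_i\ge k^{-1/4}$. Give stage $k$ to $\lceil2^{\gamma k}\rceil$ of them, or to all of them if there are fewer.

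Since $(a_i)\in c_0$, every $i\in I$ eventually receives a stage. By construction,
\begin{equation}\label{eq:stages}
a_i\ge k(i)^{-1/4}\qquad\text{and}\qquad|\{i\in I:k(i)=k\}|\lesssim2^{(1+\gamma)k}.
\end{equation}
Choose $\delta_i\in[10\cdot2^{-k(i)},11\cdot2^{-k(i)}]$ so that the numbers $a_i\pm\delta_i$, $i\in I$, are all distinct. By \eqref{eq:stages}, $\delta_i<a_i/2$ and $\sum_{i\in I}\delta_i^p<\infty$.

\smallskip
\noindent\textbf{Claim.} \emph{If $k=k(j)$ is large enough and $\tau\in\{a_j-\delta_j,a_j+\delta_j\}$, there is a finite set $W\subset I$ such that $|W|\ge2^{\gamma k/32}$ and $|a_i-\tau|<\delta_i$ for all $i\in W$.}

Suppose first that $a_j<(k-1)^{-1/4}$, as happens whenever $j\in\bigcup_lS_l$. Then $0<\tau\le2k^{-1/4}$, so for large $k$ there is $l\ge64$ with $t_{l+1}<\tau\le t_l$. It satisfies $l+1>2^{k/16}$. As $t_l-\tau\le1/l<\delta_i$ for $i\in S_l$, we can take $W=S_l$.

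Suppose now that $a_j\ge(k-1)^{-1/4}$. Then $j$ was a candidate for stage $k-1$ and was passed over. Hence there is a set $W$ of $\lceil2^{\gamma(k-1)}\rceil$ indices $i$ of stage $k-1$ with $|a_i-a_j|\le2\cdot2^{-k}$. They satisfy $|a_i-\tau|\le13\cdot2^{-k}<\delta_i$. The claim is proved. Observe that $j\notin W$ in both cases, because $|a_j-\tau|=\delta_j$.

\smallskip
\noindent\textbf{Step 3: the random function.}
Let $(\varepsilon_i)_{i\in I}$ be independent symmetric $\pm1$-valued variables. Since $L_p$ has type $p$, the series in
$$
f=f_0+\sum_{i\in I}\varepsilon_i\delta_i\be_i
$$
converges almost surely in $L_p$, hence in $L_1$. The nonzero coefficients of $f$ are the distinct positive numbers $b_i=a_i+\varepsilon_i\delta_i$, $i\in I$. So the greedy sums of $f$ are exactly the functions
$$
\Gamma_j=\sum_{i\in I,\ b_i\ge b_j}b_i\be_i,\qquad j\in I.
$$
Fix $j$ of large stage $k$. Condition on $\varepsilon_j$, take $W$ from the claim with $\tau=b_j$, and condition further on all $\varepsilon_i$ with $i\notin W$. Then
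$$
\Gamma_j=g+\sum_{i\in W,\ \varepsilon_i=1}(a_i+\delta_i)\be_i
$$
for a fixed $g\in L_1$, and $a_i+\delta_i>\tau\ge k^{-1/4}/2$ for $i\in W$. Apply Lemma~\ref{lem:ball} to $2k^{1/4}\Gamma_j$, with $L=2k^{1/3}$ and $d=\lfloor64\alpha^2k^{2/3}\rfloor+1$. Since $d=o(k)$ and $|W|\ge2^{\gamma k/32}$, we get
$$
\PP\big(\|\Gamma_j\|\le k^{1/12}\big)\le8^{-k}
$$
for large $k$. By \eqref{eq:stages} and the Borel--Cantelli lemma, almost surely $\|\Gamma_j\|>k(j)^{1/12}$ for all but finitely many $j$. As each stage is finite, the theorem follows.
\end{proof}

\section{Examples: spaces with prescribed gaps}\label{sec:examples}

We now show that there are spaces in which gaps are indispensable. They are twisted Hilbert spaces in the sense of Kalton and N. T. Peck \cite{KP}. The maps that define them belong to the family of centralizers built from the rank function, which was introduced by Kalton \cite{K88}. We prove the estimate on these maps that we need.

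Fix a function $\phi:\N\to[0,\infty)$ such that
\begin{equation}\label{eq:phi}
|\phi(r)-\phi(r')|\le|\log(r/r')|\qquad\forall r,r'\in\N.
\end{equation}
For $x\in\ell_2$ and $i\in\supp x$, let
\begin{equation}\label{eq:omega}
r_x(i)=|\{j:|x(j)|\ge|x(i)|\}|,\qquad\omega_x(i)=\phi(r_x(i))+\log\frac{\|x\|_2^2}{r_x(i)|x(i)|^2}.
\end{equation}
Put $\omega_x=0$ off $\supp x$, and $\Omega x=\omega_xx$, where products of sequences are taken coordinatewise. Note that $\omega_{cx}=\omega_{|x|}$ for every scalar $c\ne0$.

The first summand of $\omega_x$ encodes the gaps. The second vanishes on vectors of constant modulus, so it is harmless for the canonical basis. Its role is to rule out better bases made of blocks at very different scales.

\begin{lemma}\label{lem:central}
If $h\in\ell_2$ and $|x|\le h$, then $\|(\omega_x-\omega_h)x\|_2\le6\|h\|_2$.
\end{lemma}
\begin{proof}
On $\supp x$ we have
$$
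|\omega_x-\omega_h|\le2\Big|\log\frac{r_x}{r_h}\Big|+2\log\frac h{|x|}+2\log\frac{\|h\|_2}{\|x\|_2}.
$$
Since $s\log(t/s)\le t/e$ for $0<s\le t$, each of the last two terms contributes at most $\|h\|_2$.

For the first term, let $(a,b)$ be $(x,h)$ or $(h,x)$. For $s>0$, put $D_s=\{i:|a(i)|^2\ge s\}$ and $d=|D_s|$. On $D_s\cap\supp x$ we have $r_a\le d$, and the $j$th smallest value of $r_b$ on this set, counted with multiplicity, is at least $j$. Thus
$$
\sum_{i\in D_s\cap\supp x}\log_+^2\frac{r_a(i)}{r_b(i)}\le\sum_{j=1}^d\log^2\frac dj\le2|D_s|.
$$
Integration in $s$ gives $\sum_{i\in\supp x}|a(i)|^2\log_+^2(r_a(i)/r_b(i))\le2\|a\|_2^2$. Adding the two cases, we get $\|x\log(r_x/r_h)\|_2\le2\|h\|_2$.
\end{proof}

Taking $h=|x|+|x'|$, we obtain $\|\Omega(x+x')-\Omega x-\Omega x'\|_2\le18(\|x\|_2+\|x'\|_2)$. Hence, by \cite{KP},
\begin{equation}\label{eq:Z}
Z_\phi=\{(y,x)\in\F^\N\times\ell_2:\ \rho(y,x):=\|y-\Omega x\|_2+\|x\|_2<\infty\}
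\end{equation}
is a quasi-Banach space, in which the subspace $\ell_2\times\{0\}$ and the corresponding quotient are Hilbert spaces. Any such quasi-norm is equivalent to a norm \cite{K78}, and the resulting Banach space is superreflexive \cite{ELP}. We fix such a norm $\|\cdot\|$.

Lemma~\ref{lem:central} also gives
\begin{align}
\big|\rho(y,x)-\|y-\omega_hx\|_2\big|&\le7\|h\|_2&&\text{if }|x|\le h,\label{eq:linearize}\\
\rho(ay,ax)&\le7\|a\|_\infty\,\rho(y,x)&&\text{if }a\in\ell_\infty.\label{eq:mult}
\end{align}
For $v=(y,x)$ and $E\subset\N$, we write $\one_Ev=(\one_Ey,\one_Ex)$, and we say that $v$ is \emph{supported on} $E$ if $v=\one_Ev$. The finitely supported pairs are dense, because their closure contains $\ell_2\times\{0\}$ and has dense image in the quotient. Let $(\mathbf u_i)$ be the unit vectors of $\ell_2$. Then $\Omega\mathbf u_i=\phi(1)\mathbf u_i$, and it follows from \eqref{eq:mult} that
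$$(\mathbf u_1,0),\ (0,\mathbf u_1),\ (\mathbf u_2,0),\ (0,\mathbf u_2),\dots$$
is a semi-normalized Schauder basis of $Z_\phi$. We call it the \emph{canonical basis}.

\begin{proposition}\label{prop:canonical}
If $\phi$ is bounded on $\m$, then the canonical basis of $Z_\phi$ is $\m$-$t$-quasi-greedy for all $0<t\le1$.
\end{proposition}
\begin{proof}
Let $v=(y,x)$ with $\rho(v)=1$, and let $A$ be a $t$-greedy set for $v$ with $|A|=m\in\m$. Let $\tau$ be the least modulus of the coefficients in $A$. Let $D$ be the set of those $i$ for which $A$ selects $(\mathbf u_i,0)$ or $(0,\mathbf u_i)$, so that $m/2\le|D|\le m$. Pick $E\supset D$ with $|E|=m$. For any positive multiple $h$ of $\one_E$ we have $\omega_h=\phi(m)$ on $E$.

The set $D'=\{i\in D:|x(i)|\le2/\sqrt m\}$ has at least $m/4$ elements. Apply \eqref{eq:linearize} to $\one_{D'}v$ with $h=2m^{-1/2}\one_E$. Together with \eqref{eq:mult}, this gives $\|\one_{D'}(y-\phi(m)x)\|_2\le21$. Hence
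$$
\tfrac12\tau\sqrt m\le\|\one_{D'}y\|_2+\|\one_{D'}x\|_2\le22+\phi(m).
$$
The vector $\one_Dv-P_A(v)$ is supported on $E$, and its entries have modulus at most $\tau/t$. By \eqref{eq:linearize} with $h=(\tau/t)\one_E$,
$$
\rho(\one_Dv-P_A(v))\le(8+\phi(m))\frac{\tau\sqrt m}t\le\frac2t(22+\phi(m))^2.
$$
Since $\rho(\one_Dv)\le7$, the proof is complete.
\end{proof}

To prove a converse for arbitrary bases, we need to know that every disjoint sequence is strongly twisted at some order in $\m$.

\begin{lemma}\label{lem:twist}
Suppose that $\phi$ is unbounded on $\m$. Let $(g_j)$ be a semi-normalized sequence in $\ell_2$ with finite, pairwise disjoint supports. There is $C>0$ such that for every $L\ge1$ one can find $m\in\m$, $m\ge L^2$, with the following property. There are sets $F\subset\N$ of cardinality $m$ and with arbitrarily large minimum, and for each of them vectors $v_j$ and $v_j'=(\Omega g_j+d_j,g_j)$, $j\in F$, supported on $\supp g_j$, such that
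\begin{enumerate}[\rm a)]
\item $\|v_j-(g_j,0)\|\le C/L$ for $j\in F$, and $\|\sum_{j\in F}v_j\|\le C\sqrt m/L$;
\item $\|d_j\|_2\ge L/C-C$ for $j\in F$, and $\|\sum_{j\in F}v_j'\|\le C\sqrt m$.
\end{enumerate}
\end{lemma}
\begin{proof}
By homogeneity we may assume that $0<c\le\|g_j\|_2\le1$. Round the nonzero values of $|g_j|$ up to numbers of the form $2^{-s}$, with $s\ge0$ an integer. This gives $h_j$ with $|g_j|\le h_j\le2|g_j|$. Put $\nu_j(s)=|\{i:h_j(i)\ge2^{-s}\}|$. Then
$$
\nu_j(s)\le4^{s+1}\qquad\text{and}\qquad\sum_{s\ge0}4^{-s}\nu_j(s)=\tfrac43\|h_j\|_2^2\le6 .
$$
Passing to a subsequence, we may assume that for each $s$ the integer $\nu_j(s)$ is eventually equal to some $\nu(s)$. Then $\sum_s4^{-s}\nu(s)\le6$. Passing to a further subsequence, we find integers $s_1<s_2<\cdots$ such that $h_j\ge2^{-s_{j+1}}$ on its support and
\begin{equation}\label{eq:profiles}
\nu_j(s)=\nu(s)\quad\forall s\le s_j,\qquad\sum_{s>s_{j+1}}4^{-s}\nu_j(s)\le2^{-j}.
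\end{equation}

Given $L$, fix $S$ with $\sum_{s>S}4^{-s}\nu(s)\le1/(2L^2)$. Let $|F|=m$ and $s_{\min F}\ge S$. Put $h=\sum_{j\in F}h_j$ and $\nu_F=\sum_{j\in F}\nu_j$, and define $\Delta=\omega_h-\omega_{h_j}$ on $\supp h_j$ for $j\in F$. If $h_j(i)=2^{-s}$, then $r_{h_j}(i)=\nu_j(s)$ and $r_h(i)=\nu_F(s)$. So, with $C_0=\log(4/c^2)$,
$$
\Delta(i)\ge\phi(\nu_F(s))-\phi(\nu_j(s))+\log\frac{m\,\nu_j(s)}{\nu_F(s)}-C_0 .
$$
For $s\le S$ we have $\nu_F(s)=m\nu_j(s)$. Thus \eqref{eq:phi} yields
$$
\Delta(i)\ge\begin{cases}\phi(m)-\phi(1)-2\log4^{S+1}-C_0&\text{if }s\le S,\\ \log m-2\log2-C_0&\text{if }\nu_F(s)\le2\nu_j(s).\end{cases}
$$
Fix $m\in\m$, $m\ge L^2$, for which both bounds are at least $L$, and let $G=\{i\in\supp h:\Delta(i)\ge L\}$.

We estimate $\|\one_{G^c}h_j\|_2^2$, to which the level $s$ contributes at most $4^{-s}\nu_j(s)$. The levels $s\le S$ contribute nothing, and the levels $S<s\le s_j$ contribute at most $1/(2L^2)$ in total. A level $s_j<s\le s_{j+1}$ contributes only if $\nu_j(s)<\sum_{l\in F\setminus\{j\}}\nu_l(s)$. Use the first part of \eqref{eq:profiles} for $l>j$ and the second for $l<j$. These levels then contribute at most
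$$
m\sum_{s>s_j}4^{-s}\nu(s)+\sum_{l\in F}2^{-l},
$$
which tends to zero as $\min F\to\infty$. So if $\min F$ is large, then
\begin{equation}\label{eq:good}
\|\one_{G^c}g_j\|_2\le\|\one_{G^c}h_j\|_2\le1/L\qquad\forall j\in F.
\end{equation}

To get a), let $z_j=g_j/\Delta$ on $G$ and $z_j=0$ elsewhere, and put $v_j=(g_j+\omega_{h_j}z_j,z_j)$. As $|z_j|\le h_j/L$, \eqref{eq:linearize} gives $\rho(v_j-(g_j,0))\le14/L$. If $(y,z)=\sum_{j\in F}v_j$, then $|z|\le h/L$ and $y-\omega_hz=\one_{G^c}\sum_{j\in F}g_j$. Hence $\rho(y,z)\le15\sqrt m/L$ by \eqref{eq:linearize} and \eqref{eq:good}.

To get b), put $v_j'=(\omega_hg_j,g_j)$. Then $\rho(\sum_{j\in F}v_j')\le14\sqrt m$ by \eqref{eq:linearize}. Moreover $d_j=\Delta g_j+(\omega_{h_j}-\omega_{g_j})g_j$, so $\|d_j\|_2\ge cL-13$ by \eqref{eq:good} and Lemma~\ref{lem:central}.
\end{proof}

\begin{theorem}\label{thm:twisted}
Let $\phi$ satisfy \eqref{eq:phi}, and let $\m$ be any sequence. The following are equivalent.
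\begin{enumerate}[\rm i)]
\item $\phi$ is bounded on $\m$.
\item The canonical basis of $Z_\phi$ is $\m$-$t$-quasi-greedy for all $0<t\le1$.
\item $Z_\phi$ has an $\m$-quasi-greedy basis.
\end{enumerate}
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:canonical}, only iii)$\Rightarrow$i) needs a proof. Suppose that $\phi$ is unbounded on $\m$ and that $\B=(\be_k)$ is an $\m$-quasi-greedy basis of $Z_\phi$. Write $\be_k=(y_k,x_k)$, and define $w_k\in\ell_2$ by $\be_k^*(w,0)=\langle w,w_k\rangle$. The sequence $(w_k)$ is weakly null. So is $(\be_k)$, by Remark~\ref{rem:total} and reflexivity.

Every infinite set of indices contains $k_1<k_2<\cdots$ for which there are successive finite intervals $E_j$, and successive finite intervals $I_j\ni k_j$, such that
\begin{gather}
\|\be_{k_j}-\one_{E_j}\be_{k_j}\|\le2^{-j},\qquad\|w_{k_j}-\one_{E_j}w_{k_j}\|_2\le2^{-j},\label{eq:hump1}\\
|\be_k^*(v)|\le2^{-j}\|v\|\quad\text{if $k\notin I_j$ and $v$ is supported on $E_j$.}\label{eq:hump2}
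\end{gather}
Indeed, the canonical basis is shrinking, so we can first choose $\min E_j$ to ensure \eqref{eq:hump2} for $k\le\max I_{j-1}$. Next we choose $k_j$ and $\max E_j$ to get \eqref{eq:hump1}. Finally, we take for $I_j$ a sufficiently long interval that starts right after $I_{j-1}$.

\smallskip
\noindent\textbf{Claim.} \emph{There is $C_1$ with the following property. Let $m\in\m$ and $c,R>0$, and let $|F|=m$, with $\min F$ large enough in terms of $m,c,R$. For $j\in F$, let $v_j$ be supported on $E_j$, with $\|v_j\|\le R$ and $\|v_j\|_\B=|\be_{p_j}^*(v_j)|\ge c$. Then $p_j\in I_j$ and, for all signs $\theta_j$,}
$$
\Big\|\sum_{j\in F}\theta_j\be_{p_j}\Big\|\le\frac{C_1}c\Big\|\sum_{j\in F}v_j\Big\|+1 .
$$
To see this, put $\eta=(R/c)\sum_{j\in F}2^{-j}$, which is small when $\min F$ is large. If $\eta<1$, then $p_j\in I_j$ by \eqref{eq:hump2}. Let $v=\sum_{j\in F}\theta_jv_j/\be_{p_j}^*(v_j)$. By \eqref{eq:mult}, $\|v\|$ is at most a fixed multiple of $c^{-1}\|\sum_{j\in F}v_j\|$. By \eqref{eq:hump2}, $\|v\|_\B\le1+\eta$ and $|\be_{p_j}^*(v)-\theta_j|\le\eta$. Change the coefficient of $v$ at each $p_j$ to $(1+\eta)\theta_j$. This moves $v$ by at most $2\alpha m\eta$, and it makes $\{p_j:j\in F\}$ a greedy set of cardinality $m$. The claim follows from \eqref{eq:qg}.

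\smallskip
We now apply Lemma~\ref{lem:twist} three times, discarding finitely many $g_j$ when needed. Each time we take $L$ large, then $m\ge L^2$ as in that lemma, and finally $\min F$ large. Implicit constants do not depend on $L$, $m$ or $F$.

\smallskip
\noindent\textbf{Step 1: $\liminf_k\|x_k\|_2>0$.}
Otherwise, select $(k_j)$ as above with $\|x_{k_j}\|_2\to0$. Put $g_j=\one_{E_j}y_{k_j}-\Omega(\one_{E_j}x_{k_j})$. Then $\|\be_{k_j}-(g_j,0)\|\to0$, so $(g_j)$ is eventually semi-normalized. The vectors in part a) of the lemma satisfy $\|v_j-\be_{k_j}\|\le1/(2\alpha)$. Hence the claim applies with $p_j=k_j$ and $c=1/2$, and
$$
\sqrt m\lesssim\Big\|\sum_{j\in F}(g_j,0)\Big\|\le\Big\|\sum_{j\in F}\be_{k_j}\Big\|+1\lesssim\frac{\sqrt m}L .
$$
This is false for large $L$.

\smallskip
\noindent\textbf{Step 2: $\|w_k\|_2\to0$.}
Otherwise, select $(k_j)$ with $\|w_{k_j}\|_2\ge b>0$, and put $g_j=\one_{E_j}w_{k_j}$. Since $\be_{k_j}^*(g_j,0)=\|g_j\|_2^2$, the vectors in part a) satisfy $\|v_j\|_\B\ge b^2/2$. Let $p_j$ be the index of a largest coefficient of $v_j$. By Step 1, the parallelogram law and the claim,
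$$
\sqrt m\lesssim\max_{\theta_j=\pm1}\Big\|\sum_{j\in F}\theta_jx_{p_j}\Big\|_2\lesssim\max_{\theta_j=\pm1}\Big\|\sum_{j\in F}\theta_j\be_{p_j}\Big\|\lesssim\frac{\sqrt m}L ,
$$
which is again false for large $L$.

\smallskip
\noindent\textbf{Step 3: conclusion.}
Select any $(k_j)$ as above and put $g_j=\one_{E_j}x_{k_j}$. By Step 1, $(g_j)$ is eventually semi-normalized. Take the vectors $v_j'$ in part b). They satisfy $\|v_j'\|\lesssim\sqrt m$ by \eqref{eq:mult}. Also,
$$
\one_{E_j}\be_{k_j}-v_j'=(q_j,0),\qquad\text{where}\quad q_j=(\one_{E_j}y_{k_j}-\Omega g_j)-d_j .
$$
The term in brackets is bounded in $\ell_2$ by \eqref{eq:mult}, so $L\lesssim\|q_j\|_2\lesssim\sqrt m$. Using Step 2 for the indices in $I_j$ and \eqref{eq:hump2} for the others, we get $\|(q_j,0)\|_\B\le1/4$ once $\min F$ is large. By \eqref{eq:hump1}, we may then assume that $\|v_j'-\be_{k_j}\|_\B\le1/2$. So the claim applies to $(v_j')$ with $p_j=k_j$ and $c=1/2$, and
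$$
L\sqrt m\lesssim\Big\|\sum_{j\in F}(q_j,0)\Big\|\le\Big\|\sum_{j\in F}\be_{k_j}\Big\|+1+\Big\|\sum_{j\in F}v_j'\Big\|\lesssim\sqrt m .
$$
This contradiction completes the proof.
\end{proof}

The function $\phi_\n(r)=\min_{n\in\n}|\log(r/n)|$ satisfies \eqref{eq:phi} and vanishes on $\n$. Hence we obtain the following.

\begin{corollary}\label{cor:prescribed}
For every sequence $\n$, the superreflexive space $Z_{\phi_\n}$ has an $\n$-quasi-greedy Schauder basis. It has an $\m$-quasi-greedy basis if and only if $\sup_{m\in\m}\min_{n\in\n}|\log(m/n)|<\infty$.
\end{corollary}

\begin{corollary}\label{cor:spaces}
For a sequence $\n$, the following are equivalent.
\begin{enumerate}[\rm i)]
\item $\n$ has bounded quotient gaps.
\item Every Banach space with an $\n$-quasi-greedy basis has a quasi-greedy basis.
\item Every superreflexive space with an $\n$-quasi-greedy Schauder basis has a quasi-greedy basis.
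\end{enumerate}
\end{corollary}
\begin{proof}
The implication i)$\Rightarrow$ii) follows from Remark~\ref{rem:total} and \cite[Theorem 2.11]{BB3}, and ii)$\Rightarrow$iii) is trivial. If iii) holds, then $\phi_\n$ is bounded on $\N$ by Corollary~\ref{cor:prescribed}, and this is equivalent to i).
\end{proof}

\begin{remark}\rm
For $\phi(r)=\log r$ we have $\Omega x=2x\log(\|x\|_2/|x|)$, so $Z_\phi$ is isomorphic to the Kalton--Peck space $Z_2$. By Theorem~\ref{thm:twisted}, $Z_2$ has no $\n$-quasi-greedy basis for any $\n$.
\end{remark}

\section{Open questions}\label{sec:questions}

\begin{question}\rm
Theorem~\ref{thm:GT} covers all bases, but the proof of Proposition~\ref{prop:CK} uses the partial sum projections. Does every Markushevich basis of $C[0,1]$ admit a function $f$ with $\|\G_m(f)\|\to\infty$?
\end{question}

\begin{question}\rm
Does Theorem~\ref{thm:L1strong} hold for every uniformly integrable basis of $L_1$?
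\end{question}

\begin{question}\rm
Suppose that $\phi_\n$ is bounded on $\m$. Must every space with an $\n$-quasi-greedy basis have an $\m$-quasi-greedy one? Corollary~\ref{cor:prescribed} shows that the hypothesis is necessary.
\end{question}

\section*{Annex: Summary of the main notation}
\begin{center}
\begin{tabular}{c l c}\hline
\textbf{Symbol}&\textbf{Meaning}&\textbf{Equation}\\ \hline
$\C_q$&$\n$-quasi-greedy constant&\eqref{eq:qg}\\
$u(A)$&Largest norm of a signed sum over $A$&\eqref{eq:u}\\
$\lambda(m)$&Asymptotic minimum of $u$ on sets of size $m$&\eqref{eq:lambda}\\
$\beta(m)$&Asymptotic lower $\ell_1$-estimate for $\B^*$&\eqref{eq:beta}\\
$r_x,\ \omega_x$&Rank function and twisting weight&\eqref{eq:omega}\\
$Z_\phi,\ \rho$&Twisted Hilbert space and its quasi-norm&\eqref{eq:Z}\\ \hline
\end{tabular}
\end{center}

\end{document}
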